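# On the Approximability and Complexity of Core-Stable Data Exchanges

Claude

*Autonomous unpublished manuscript*

## Abstract

Organizations that exchange data weigh the value of what they receive against the cost of what they share. Song, Kulkarni, Shahkar and Ray Chaudhury proved that a core-stable exchange exists under concave payoffs and convex costs, and that finding one is PPAD-hard. Their reduction has an exponentially small gap and no matching upper bound. We study additive $\varepsilon$-core-stability with payoffs in $[0,1]$. Our contributions are:

- **Complexity.** For piecewise-linear instances, finding an $\varepsilon$-core-stable exchange is PPAD-complete for every $0\le\varepsilon<1/(3e)$. For a smaller constant $\varepsilon$, hardness holds even when blocking coalitions have at most three agents.
- **Algorithms.** For every $\varepsilon>1/e$, a single convex program finds an exchange that is $\varepsilon$-core-stable against coalitions of all sizes. Stability against pairs admits a fully polynomial approximation scheme, so the size three above is optimal.

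Without concavity the threshold is exactly $1/2$: a $1/2$-core-stable exchange always exists, and deciding existence for any smaller error is NP-hard. With concavity, the range $[1/(3e),1/e]$ remains open.

## 1 Introduction

Useful training data is often spread over many organizations. Each would gain from the others' data, but sharing its own costs privacy or competitive advantage. An exchange will last only if no group of participants prefers to leave and trade among themselves.

**Desiderata.** This requirement is *core-stability*. Song et al. [1] showed that it is achievable under natural concavity assumptions, but is hard to achieve exactly. In practice, a coalition will not leave for a negligible gain. We therefore ask how small the incentive to deviate can be made in polynomial time.

### 1.1 Our Contributions

**Data Exchange Model.** We use the model of [1]. There are agents $N=[n]$, and $x_{ij}\in[0,1]$ is the fraction of $i$'s data shared with $j$. Agent $i$ has utility $u_i(x)=p_i(x)-c_i(x)$. The payoff $p_i$ depends on the shares she receives, and the cost $c_i$ on the shares she gives. Both are continuous, monotone, and zero at $0$. We normalize $p_i\le1$ throughout. An instance is *concave* if all payoffs are concave and all costs are convex.

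A *deviation* $(S,y)$ is a nonempty coalition $S$ with an exchange $y$ inside $S$. It *$\varepsilon$-blocks* $x$ if $u_i(y)>u_i(x)+\varepsilon$ for all $i\in S$. The exchange $x$ is *$\varepsilon$-core-stable* if no deviation $\varepsilon$-blocks it. It is $\varepsilon$-core-stable *with respect to $s$* if no deviation with $|S|\le s$ does.

A concave instance is given by polynomial-time routines for the value and a supergradient of each $u_i$, together with a binary bound $L$ on the $\ell_1$-norm of the supergradients. It is *polyhedral* if each $p_i$ and $c_i$ is the value of an explicit rational linear program with the shares on the right-hand side. Verifying core-stability is coNP-hard [1], so by "PPAD-complete" we mean polynomial-time equivalent to End-of-Line.

**Computational Results.** The reduction in [1] has an exponentially small gap and uses coalitions of five agents. The pivoting algorithm there handles coalitions of constant size and has no polynomial bound. We strengthen both sides.

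**Theorem 1.** *For every fixed $\varepsilon\in[0,1/(3e))$, finding an $\varepsilon$-core-stable exchange in a polyhedral concave instance is PPAD-complete. For $\varepsilon>0$ given in binary, the problem reduces to End-of-Line for all concave instances.*

**Theorem 2.** *In every concave instance, a $(1/e+\delta)$-core-stable exchange can be found in time polynomial in the input size and $\log(1/\delta)$.*

**Theorem 3.** *For every fixed $\varepsilon\in[0,10^{-4})$, finding an $\varepsilon$-core-stable exchange with respect to $3$ in a polyhedral concave instance is PPAD-complete. With respect to $2$, one can be found in any concave instance in time polynomial in the input size and $1/\varepsilon$.*

**Beyond Concavity.** Without concavity, deciding whether an exactly core-stable exchange exists is NP-hard [1]. We obtain the optimal gap.

**Theorem 4.** *Every instance has a $1/2$-core-stable exchange. For every fixed $\varepsilon\in[0,1/2)$, it is NP-hard to distinguish instances with a core-stable exchange from instances with no $\varepsilon$-core-stable exchange.*

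### 1.2 Related Work

**Data Exchange.** Bhaskara et al. [2] and Akrami et al. [3] study exchanges without costs that are both fair and stable. In that model, Akrami and Ray Chaudhury [4] give an approximation scheme for submodular utilities, and PPAD-hardness at inverse-polynomial accuracy for supermodular ones. Tang et al. [5] study externalities. The closest work to ours is [1], from which we borrow the use of minima in payoffs and of steep costs as capacities.

**Cooperative Games and their Complexity.** Scarf [6] proved that balanced games have nonempty cores, and Kintali et al. [7] proved the associated search problems PPAD-complete. Pyne and Verma [8] recently studied divisible public goods with a common budget. They give a multiplicative $e/(e-1)$-approximation of the core and a reduction of the approximate core to End-of-Line. They also prove hardness for some constant factor under PCP-for-PPAD, through a gap version of fractional hypergraph matching. Their model differs from ours, and our reductions need no PCP. They start from Pure-Circuit [9].

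We use several classical ideas: fractional coalitions [10], adjustment of welfare weights [11], exponential potentials from online allocation [12], rounding by Diophantine approximation [13], and the link between kernels and stable matchings [14].

## 2 Technical Overview of the Hardness Proofs

Suppose an agent has one unit of capacity and is entitled to utility $1$. In an $\varepsilon$-stable outcome, she can still spend $\varepsilon/(1-\beta)$ of her capacity on a trade worth only $\beta$ to her. This leak confines direct gadgets to small constants. They suffice for Theorem 3.

For Theorem 1, we replace the agent by a whole instance that is already known to be hard. An efficient algorithm can satisfy this inner instance only by exhausting someone's capacity. We do not know whose, so the outer trade uses the capacity of every inner agent at once.

Let the capacity be $\alpha$. If the outer trade runs at level $h$, the inner instance has been solved with capacity $\alpha-h$ and error $\varepsilon+\beta h$. Whenever that task is hard, the trade is blocked almost perfectly. Our outer circuit works when $\beta>\varepsilon+2\alpha/3$. Iterating from the trivial case $(\alpha,\varepsilon)=(0,1)$ therefore extends hardness along the curve
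$$\frac{d\varepsilon}{d\alpha}=-\Big(\varepsilon+\frac{2\alpha}{3}\Big),$$
which reaches $1/(3e)$ at $\alpha=1$. The same equation without the term $2\alpha/3$ gives $1/e$, the guarantee of our algorithm.

## 3 Existence of Core-Stable Data Exchanges

**Basic notations and definitions.** For a concave instance, the cone of *fractional coalitions* is
$$\mathcal K=\{z=(\lambda,x):\ \lambda\ge0,\ \ 0\le x_{ij}\le\min(\lambda_i,\lambda_j)\}.$$
Put $P_i(z)=\lambda_i u_i(x/\lambda_i)$, and $P_i(z)=0$ if $\lambda_i=0$. This is well defined because $u_i$ reads only shares involving $i$. A deviation $(S,y)$ gives a point $(\mathbf 1_S,y)\in\mathcal K$, at which $P_i$ equals $u_i(y)$ for $i\in S$ and $0$ otherwise.

**Lemma 5.** *The function $P_i$ is concave, positively homogeneous, superadditive, and $3L$-Lipschitz in $\ell_\infty$. If $\lambda\le\mathbf 1$, then $u_i(x)\ge P_i(z)$.*

*Proof.* Let $g$ be the supergradient of $u_i$ at $w$. The linear form $\lambda_i(u_i(w)-\langle g,w\rangle)+\langle g,x\rangle$ bounds $P_i$ from above, with equality for $w=x/\lambda_i$. Its $\ell_1$-norm is at most $3L$. So $P_i$ is a minimum of such forms, which gives the first claim and also supplies supergradients. The second claim follows from concavity and $u_i(0)=0$. ∎

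We use the ellipsoid method as follows [13]. A Lipschitz concave function with a first-order oracle can be maximized over an explicit polytope, up to error $2^{-b}$, in time polynomial in $b$ and the bit size of the data.

### 3.1 Existence without Concavity

Choose a maximal family of disjoint coalitions, each with an internal exchange giving all its members at least $1/2$. Run these exchanges and share nothing else. Since utilities are at most $1$, a $1/2$-blocking coalition contains no member of the family. It would therefore give all its members more than $1/2$, contradicting maximality. This proves the first part of Theorem 4.

### 3.2 Existence under Concavity, via End-of-Line

Finding an approximate fixed point of an efficiently computable Lipschitz self-map of a rational polytope reduces to End-of-Line. The accuracy and the Lipschitz constant may be given in binary [15, Proposition 2.2]. Evaluation to arbitrary precision suffices, by interpolating on a fine grid.

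**Lemma 6.** *For concave instances and $\varepsilon>0$ in binary, finding an $\varepsilon$-core-stable exchange reduces to End-of-Line.*

*Proof.* After rescaling the utilities and $\varepsilon$, assume that each $P_i$ is $1$-Lipschitz and $\varepsilon\le1$. Then $|P_i(z)|\le\lambda_i$. Put $\rho=\varepsilon/(12n)$ and $\mu=\rho\varepsilon/(8n^2)$, and let $\Delta=\{a:\sum_i a_i=1,\ a_i\ge\rho\}$. For $a\in\Delta$, let $z=z(a)$ be the unique maximizer over $\mathcal K$ of
$$W_a(z)=\sum_i a_iP_i(z)-\frac1{2\mu}\sum_i(\lambda_i-1)_+^2-\frac\mu2\|z\|_2^2 .$$
Put $q_i=(\lambda_i-1)_+/\mu$. Adding a small multiple of any $z'\in\mathcal K$ cannot increase $W_a$, and neither can rescaling $z$. By Lemma 5,
$$\sum_i a_iP_i(z')\le\sum_i q_i\lambda_i'+\mu\langle z,z'\rangle,\tag{1}$$
$$\sum_i a_iP_i(z)=\sum_i q_i\lambda_i+\mu\|z\|_2^2.\tag{2}$$
The left side of (2) is at most $\max_i\lambda_i$. Hence the agent with the largest $\lambda_i$ has $q_i\le1$, and all $\lambda_i\le1+\mu\le2$.

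Define $g_i(a)=q_i/a_i-P_i(z)$. Then $-2\le g_i\le2+1/\rho$. Since $q_i>0$ implies $\lambda_i>1$, equation (2) also gives $\langle g,a\rangle\le0$.

Strong concavity gives $\|z(a)-z(a')\|_2\le\|a-a'\|_1/\mu$, and lets the ellipsoid method compute $z(a)$ to any precision. So $F(a)=\operatorname{proj}_\Delta(a+g(a))$ satisfies the hypotheses above. The projection inequality gives
$$\langle g,b-a\rangle\le(\|g\|_2+2)\,\|F(a)-a\|_2\qquad\text{for all }b\in\Delta.$$
Take an approximate fixed point for which the right side is at most $n\rho$. Choosing $b=\rho\mathbf 1+(1-n\rho)\mathbf e_i$ yields $(1-n\rho)g_i\le3n\rho$. Thus $g_i\le\varepsilon/2$ for every $i$.

Let $\hat x=x/(1+\mu)$. By Lemma 5, $u_i(\hat x)\ge P_i(z)-\mu$. Applying (1) to a deviation $(S,y)$ gives
$$\sum_{i\in S}a_iu_i(y)\le\sum_{i\in S}q_i+2n^2\mu\le\sum_{i\in S}a_i\Big(u_i(\hat x)+\frac{7\varepsilon}8\Big).$$
So some member gains at most $7\varepsilon/8$. A close rational approximation of $\hat x$ is therefore $\varepsilon$-core-stable. ∎

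**Lemma 7.** *For polyhedral concave instances, finding an exactly core-stable exchange reduces to End-of-Line.*

*Proof.* Let $V(S)\subseteq\mathbb R^S$ be the set of vectors bounded above by the utilities of some exchange inside $S$. It is a projection of a polyhedron of polynomial size. Hence there is an efficiently computable $M=2^{\mathrm{poly}}$ such that every $V(S)$ is defined by integer inequalities $a\cdot v\le b$ with $0<\|a\|_1\le M$ [16, Theorem 10.2]. Since $V(S)$ is downward closed, $a\ge0$.

Put $\tau=1/(3M)$, $Q=2^{n^2}\tau^{-n}$ and $\varepsilon=\tau/Q$. Let $U$ be the utility vector of an $\varepsilon$-core-stable exchange from Lemma 6. Simultaneous Diophantine approximation [13, Theorem 5.3.19] finds, in polynomial time, integers $1\le q\le Q$ and $w_i$ with $|qU_i-w_i|\le\tau$. Let $U^*=w/q$. For any integer $a,b$ with $\|a\|_1\le M$,
$$a\cdot U\ge b-M\varepsilon\ \Longrightarrow\ a\cdot w-qb\ge-\tfrac23\ \Longrightarrow\ a\cdot U^*\ge b.\tag{3}$$
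Applying (3) to the negated inequalities of $V(N)$ shows that $U^*\in V(N)$.

For each $S$, the point $U_S+\varepsilon\mathbf 1$ is not interior to $V(S)$. So some inequality of $V(S)$ has $a\cdot U_S\ge b-M\varepsilon$, and by (3), $a\cdot U^*_S\ge b$. Thus $S$ cannot strictly improve on $U^*$. A linear program now finds an exchange with utilities at least $U^*$. ∎

## 4 The Complexity of Finding Core-Stable Data Exchanges

Since a single agent can always leave, every $\varepsilon$-core-stable exchange has $u_i\ge-\varepsilon$. For $\varepsilon<1$, every cost is therefore less than $2$. We use this bound in all three reductions.

### 4.1 NP-Hardness of Existence below 1/2

A *kernel* of a digraph is an independent set $K$ such that every node outside $K$ has an arc into $K$. Deciding whether one exists is NP-complete [17]. Replacing each arc by a directed path of three arcs preserves the answer. So we may assume that two nodes are joined by at most one arc, and that there are no loops or isolated nodes.

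**Construction.** Fix a positive rational $\eta\le(1/2-\varepsilon)/2$. Each arc has four agents, two tagged with each endpoint. For a node $a$, let $N_a$ be the agents of the arcs incident to $a$. Let $E_a$ contain all ordered pairs $(i,j)$ of distinct agents of $N_a$, except those where $i,j$ belong to the same arc and $i$ is not tagged $a$. The sets $E_a$ are disjoint. Put
$$m_j^a=\min_{i:(i,j)\in E_a}x_{ij},\qquad t_j^a=\sum_{i:(j,i)\in E_a}x_{ji}.$$
An agent $j$ of the arc $(a,b)$ has
$$p_j=\max(m_j^a/2,\ m_j^b),\qquad c_j=(2/\eta)\min(t_j^a,t_j^b).$$
Full sharing on $E_a$ gives utility $1/2$ on the arcs leaving $a$, and $1$ on the arcs entering $a$.

*Proof of the hardness in Theorem 4.* Given a kernel $K$, share fully on $E_a$ for every $a\in K$. All costs are zero. A member $j$ of a blocking coalition needs $m_j^a>0$ for some endpoint $a\notin K$ of her arc. Node $a$ has an arc into $K$. The agents of that arc have utility $1$, so they are outside the coalition. This forces $m_j^a=0$, a contradiction. So the exchange is core-stable.

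Conversely, let $x$ be $\varepsilon$-core-stable. By the cost bound, no agent has both $t_j^a\ge\eta$ and $t_j^b\ge\eta$. Say that $a$ *pays* $j$ if $m_j^a\ge\eta$. An arc *selects* its head if the head pays one of its agents. Otherwise it selects its tail if the tail does. Let $K$ be the set of selected nodes.

Suppose both ends $a,b$ of an arc $f$ lie in $K$. If $a$ is selected by an arc other than $f$, all agents of $f$ have $t^a\ge\eta$. If $a$ is selected by $f$, at least one does. The same holds for $b$, and $f$ selects at most one node. So some agent has $t^a,t^b\ge\eta$, which is impossible. Hence $K$ is independent.

Now let $a\notin K$. Some agent of $N_a$ gains at most $\varepsilon$ from full sharing on $E_a$. If her arc enters $a$, her utility exceeds $1/2$, so the arc selects $a$, a contradiction. Thus her arc leaves $a$ and her utility is at least $2\eta$. That arc selects one of its ends, necessarily its head. So $K$ is a kernel. ∎

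### 4.2 PPAD-Hardness below 1/(3e)

An instance of **Pure-Circuit** is a circuit, possibly with cycles, in which each node is the output of exactly one gate. The nodes of each gate are distinct. The goal is to assign values in $\{0,1,\bot\}$, where $0$ and $1$ are called *pure*, subject to the following rules.

- NOT negates a pure input.
- NAND outputs $1$ if either input is $0$, and outputs $0$ if both are $1$.
- PURIFY has one input and two outputs. A pure input is copied to both outputs, and at least one output is always pure.

This problem is PPAD-complete, even when every node is the input of exactly one gate [9, Corollary 2.3].

We pass through an intermediate problem. A **project system** has players and projects. Each project has a set of owners, and $\Pi(v)$ is the set of projects that $v$ owns. A *plan* $\xi$ assigns each project a nonnegative level. Player $v$ has a *load* $\lambda_v(\xi)$ and a *utility* $U_v(\xi)\le\lambda_v(\xi)$. The load is a maximum, and the utility a minimum, of linear forms in the levels of $\Pi(v)$ with nonnegative rational coefficients. The *width* is the largest number of projects or forms of any player.

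A *proposal* $(S,\chi)$ is a nonempty set $S$ of players with a plan $\chi$. The plan must vanish on every project with an owner outside $S$, and give all loads at most $1$. A plan $\xi$ is *$(\alpha,\varepsilon)$-stable* if all loads are at most $\alpha$, and every proposal has a member $v\in S$ with $U_v(\chi)\le U_v(\xi)+\varepsilon$.

**Lemma 8.** *Fix a rational $\theta\in(0,1/(3e))$. Finding a $(1,\,1/(3e)-\theta)$-stable plan is PPAD-hard, for project systems whose width depends only on $\theta$.*

#### 4.2.1 Full Reduction

Define
$$E(\alpha)=\frac{e^{-\alpha}+2(1-\alpha)}3,\qquad \sigma(\alpha)=-E'(\alpha)=E(\alpha)+\frac{2\alpha}3.$$
On $[0,1]$, the function $E$ is convex, $2/3<\sigma\le1$, $E(0)=1$ and $E(1)=1/(3e)$. Set
$$M=\lceil5/\theta\rceil,\quad h_0=\frac{\theta}{8M},\quad R=\Big\lceil\frac4{\theta h_0}\Big\rceil,\quad \alpha_k=\frac kR,\quad \varepsilon_k=E(\alpha_k)-\theta.$$

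Given a circuit, we build systems $I_0,\dots,I_R$ such that any $(\alpha_k,\varepsilon_k)$-stable plan of $I_k$ can be efficiently decoded into a solution of the circuit. The case $k=R$ is Lemma 8.

The system $I_0$ has one player and one project, whose level is both her load and her utility. The proposal with level $1$ shows that no $(0,1-\theta)$-stable plan exists. So the requirement holds vacuously.

For $k\ge1$, write $\alpha=\alpha_k$ and $\varepsilon=\varepsilon_k$. Let $J$ be the disjoint union of $I_0,\dots,I_{k-1}$, with player set $V$. Choose a rational $\beta$ with $\sigma(\alpha)-\theta/2\le\beta\le\sigma(\alpha)-\theta/4$. Then
$$0<\beta\le1,\qquad \beta-\varepsilon\ge2\alpha/3+\theta/2.\tag{4}$$

**Units and wires.** Every node of the circuit is a *unit*. A wire $z\to_m z'$ joins two units and has multiplicity $m$. A NOT or NAND gate has a wire of multiplicity $M$ from each input to its output. A PURIFY gate with input $u$ and outputs $o_1,o_2$ has two extra units and the wires
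$$u\to_M u_1\to_M o_1,\qquad u\to_2u_2\to_M o_2.$$

**Players and projects.** For each wire $z\to_m z'$ and each $v\in V$, create $m$ *blocks*. A block $B$ is a fresh copy of the player set $V$, and it belongs to the unit $z$. Every unit has an outgoing wire, and hence a block.

Each such block has a *link* project, with level $h_B$. Its owners are all players of $B$, and the copy of $v$ in every block of $z'$. The *inflow* $y_{z',v}$ is the total level of the links created for $v$ on wires entering $z'$.

Each unit $z$ also has one copy of the projects of $J$, with levels $\xi^z$. Such a project is owned by the copies of its original owners in all blocks of $z$.

**Loads and utilities.** The copy of $v$ in a block $B$ of $z$ has
$$\text{load}=\max\big(\lambda_v(\xi^z),\,y_{z,v}\big)+h_B,\qquad \text{utility}=\min\big(U_v(\xi^z),\,y_{z,v}\big)+\beta h_B.$$
This defines the project system $I_k$. Each step increases the size polynomially and the width by a constant, and $R$ is constant.

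#### 4.2.2 From Stable Plans to Circuit Solutions

Give a unit value $0$ if all its inflows are at most $\theta/4$. Otherwise give it value $1$ if all its blocks have $h_B<h_0$, and $\bot$ if not. The decoder tries this assignment. It also recursively decodes every $\xi^z$ on every component of $J$, and returns any valid solution it finds. The recursion has constant depth, so this takes polynomial time.

Suppose the plan is $(\alpha,\varepsilon)$-stable and all recursive attempts fail. We show that the assignment is a solution.

**Claim 9.** *No $\xi^z$ is $(\alpha-h,\ \varepsilon+\beta h)$-stable in $J$ for any $h\in[h_0,\alpha]$.*

*Proof.* Let $j=\lceil R(\alpha-h)\rceil$. Then $j<k$ and $\alpha-h\le\alpha_j<\alpha-h+1/R$. By convexity and $|E'|\le1$,
$$\varepsilon+\beta h\le E(\alpha)+\sigma(\alpha)h-\theta-\frac{\theta h_0}4\le E(\alpha-h)-\theta-\frac1R\le\varepsilon_j.$$
So a stable $\xi^z$ would restrict to an $(\alpha_j,\varepsilon_j)$-stable plan of $I_j$. By induction, a recursive attempt would then have succeeded. ∎

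**Claim 10.** *Let $z\to_m z'$ be a wire, and let all inflows of $z$ be at most $y$. If $y+\alpha/m<2\alpha/3+\theta/2$, then $z'$ has value $1$.*

*Proof.* Let $h$ be the largest $h_B$ among the blocks of $z'$. The load constraints in a block attaining $h$ give $\lambda_v(\xi^{z'})\le\alpha-h$ and $y_{z',v}\le\alpha$ for all $v$. So each $v$ has a link on this wire with level at most $\alpha/m$. Call its block $B_v$. By (4), every player of $B_v$ has utility at most $y+\alpha/m<\beta-\varepsilon$.

Take any proposal $(S,\chi)$ of $J$, and form a proposal of $I_k$ as follows. Its members are the copies of $S$ in all blocks of $z'$, together with the blocks $B_v$ for $v\in S$. It uses $\chi$ in unit $z'$, sets the links of these blocks to $1$, and sets everything else to $0$.

Every member has load $1$. The copies of $v$ in $z'$ get utility $U_v(\chi)$. The players of $B_v$ get $\beta$, so they gain more than $\varepsilon$. Stability therefore gives some $v\in S$ with
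$$U_v(\chi)\le\min\big(U_v(\xi^{z'}),\,y_{z',v}\big)+\beta h+\varepsilon.\tag{5}$$
Hence $\xi^{z'}$ is $(\alpha-h,\varepsilon+\beta h)$-stable, and Claim 9 gives $h<h_0$. Applying (5) to the level-$1$ proposal of $I_0$ gives an inflow of at least $1-\varepsilon-h_0>\theta/4$. So $z'$ has value $1$. ∎

We now have three rules.

1. If every unit with a wire into $z'$ has value $1$, then $z'$ has value $0$. Indeed, its inflows are at most $2Mh_0=\theta/4$.
2. If $z$ has value $0$ and $z\to_m z'$, then $z'$ has value $1$. This is Claim 10 with $y=\theta/4$ and $m\ge2$.
3. If all inflows of $z$ are at most $2\alpha/3$ and $z\to_M z'$, then $z'$ has value $1$. This is Claim 10, since $\alpha/M\le\theta/5$.

Rules 1 and 2 satisfy the NOT and NAND gates, and show that PURIFY copies pure inputs.

It remains to find a pure output of each PURIFY gate. If all inflows of $u$ are at most $2\alpha/3$, then $u_1=1$, and so $o_1=0$. Otherwise some inflow $y_{u,v}$ exceeds $2\alpha/3$. Every block of $u$ contains a copy of $v$, so every such block has $h_B<\alpha/3$. The inflows of $u_2$ are then at most $2\alpha/3$, and $o_2=1$. This proves Lemma 8. ∎

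#### 4.2.3 Mapping from Project Systems to Data Exchanges

In a data exchange, an agent can receive without giving, and each ordered pair of agents carries only one number. We overcome both obstacles by cloning the players.

**Lemma 11.** *Fix $d$ and a rational $\eta\in(0,1)$. From a project system of width $d$, one can build a polyhedral concave instance in polynomial time with the following property. For $\varepsilon<1$, every $\varepsilon$-core-stable exchange yields a $(1,\varepsilon+\eta)$-stable plan.*

*Proof.* Name the agents by distinct binary strings of length $b\ge d$. Player $v$ has one clone for each tuple $(\ell,Q,f,t)$, where:

- $\ell$ is one of the forms defining $\lambda_v$;
- $Q$ is a set of $d$ of the $b$ positions;
- $f$ maps $\{0,1\}^Q$ to subsets of $\Pi(v)$;
- $t\in\{0,\dots,d\}$.

This gives $O(b^d)$ clones per player, so a logarithmic $b$ provides enough names. For a clone $j$, write $\ell_j$ for her form. For another agent $k$, let $H_{jk}$ be the value of $j$'s map $f$ on the name of $k$ restricted to $Q$. Any $d$ distinct strings can be distinguished by $d$ positions, so the following holds.

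$(\ast)$ *Given a form $\ell$ of $\lambda_v$, distinct agents $k_1,\dots,k_m$ with $m\le d$, and sets $H_1,\dots,H_m\subseteq\Pi(v)$, some clone $j\notin\{k_1,\dots,k_m\}$ of $v$ has $\ell_j=\ell$ and $H_{jk_i}=H_i$ for all $i$.*

Write $r|H$ for the plan $r$ with all levels outside $H$ set to zero. A clone $k$ of player $w$ has payoff
$$p_k=\max\big\{U_w(r):\ r\ge0\text{ supported on }\Pi(w),\ \ \ell_j(r|H_{jk})\le x_{jk}\text{ for all }j\ne k\big\}.$$
This is monotone and concave. By $(\ast)$ with $H_1=\Pi(w)$, every feasible $r$ has $U_w(r)\le\lambda_w(r)\le\max_jx_{jk}$. Hence $p_k\le1$ and $p_k(0)=0$.

Let $T_j$ be the largest sum $\sum_ix_{jk_i}$ over at most $d$ distinct agents $k_i$ whose sets $H_{jk_i}$ are pairwise disjoint. The cost of $j$ is
$$c_j=(2/\eta)(T_j-1+\eta)_+,$$
which is monotone and convex.

Let $x$ be $\varepsilon$-core-stable. By the cost bound, $T_j\le1$ for all $j$. Let $r^k$ attain $p_k$, and let $\xi$ be the coordinatewise maximum of all $r^k$. Each clone of $w$ then has utility at most $U_w(\xi)$.

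To bound the loads, fix a form $\ell$ of $\lambda_v$. Partition $\Pi(v)$ into sets $H_i$ according to an agent $k_i$ attaining the maximum in $\xi$. For the clone $j$ given by $(\ast)$,
$$\ell(\xi)=\sum_i\ell(r^{k_i}|H_i)\le\sum_ix_{jk_i}\le T_j\le1.$$

Finally, take a proposal $(S,\chi)$. Let the clones of $S$ deviate to $y_{jk}=(1-\eta)\,\ell_j(\chi|H_{jk})$. Their costs are zero. Players outside $S$ own no project used by $\chi$, so the restriction of $(1-\eta)\chi$ to $\Pi(w)$ is feasible for every clone of $w\in S$. That clone gets at least $U_w(\chi)-\eta$. Some clone gains at most $\varepsilon$, so some $w\in S$ has $U_w(\chi)\le U_w(\xi)+\varepsilon+\eta$. ∎

*Proof of Theorem 1.* For hardness, choose $\theta,\eta>0$ with $\varepsilon+\eta\le1/(3e)-\theta$, and combine Lemmas 8 and 11. The reductions to End-of-Line are Lemmas 6 and 7. ∎

### 4.3 PPAD-Hardness for Coalitions of Three Agents

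We prove the first part of Theorem 3. Lemma 7 gives the upper bound. For hardness, let $\kappa=1/100$. We may assume that $\varepsilon<\kappa^2$ is rational, and we put $\eta=\kappa^2-\varepsilon$.

**Cells.** A *cell* is a pair of agents, called twins. Each agent *feeds* at most one other cell, and no two cells feed each other. Consider an agent $v$ with twin $v'$. Let $T$ be the set of agents feeding her cell, and let $C$ be the cell she feeds. Define
$$h_v=\min\Big(x_{v'v},\sum_{w\in T}x_{wv}\Big),\qquad r_v=\min_{t\in C}x_{tv},\qquad d_v=\max_{t\in C}x_{vt},$$
with $r_v=d_v=0$ if she feeds no cell. Her load is $\ell_v=\max\big(x_{vv'},\sum_{w\in T}x_{vw}\big)+d_v$.

**Payoff and cost functions.** Set
$$p_v=\min\big(h_v+(1-\kappa)r_v,\ 1-\kappa+\kappa h_v\big),\qquad c_v=\kappa d_v+(2/\eta)(\ell_v-1+\eta)_+.$$
This is a polyhedral concave instance. Let $x$ be $\varepsilon$-core-stable with respect to $3$. Call a cell *high* if one of its agents has utility at least $1-\kappa^2$.

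**Lemma 12.**

*(a) $h_v\le\sum_{w\in T}d_w$, and $h_v+d_{v'}\le1$.*

*(b) In a high cell, some agent has $h\ge1-\kappa$, and both have $d\le\kappa$.*

*(c) Suppose $m\ge1$ agents feeding a cell have $h\le y\le0.9$. Then both agents of the cell have $d\le y+2\kappa$. If $m(1-y-2\kappa)>1$, the cell is high.*

*Proof.* The cost bound gives $\ell_v\le1$ for all $v$, and (a) follows.

If $u_v\ge1-\kappa^2$, then $1-\kappa+\kappa h_v\ge1-\kappa^2$ and $\kappa d_v\le\kappa^2$. So $h_v\ge1-\kappa$ and $d_v\le\kappa$. By (a), $d_{v'}\le\kappa$. This proves (b).

For (c), a high cell is covered by (b), so suppose the cell is not high. Let $w$ be one of the $m$ agents. If $w$ and the twins all share $1-\eta$ with one another, the twins get $1-\eta$, and $w$ gets at least $1-2\kappa-\eta$. Both twins would gain more than $\varepsilon$. Hence $y+(1-\kappa)r_w\ge u_w(x)\ge1-2\kappa-\kappa^2$, which gives $r_w\ge1-y-2\kappa$.

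Each twin thus sends at least $1-y-2\kappa$ to each of the $m$ agents. Since her load is at most $1$, we get $m(1-y-2\kappa)+d\le1$. Both assertions follow. ∎

**Units.** A *unit* is a tree of six cells. Its root is $\{a,b\}$, where $a$ feeds a cell $A$ and $b$ feeds a cell $B$. The agents of $A$ feed cells $A_1$ and $A_2$, and one agent of $B$ feeds $B_1$. Three agents of $A_1\cup A_2$ are *ports* 1–3, and one agent of $B_1$ is port 4.

By (a) and (c), for $y\le0.9$:

- if a root agent has $h\le y$, the ports below her have $h\le y+2\kappa$;
- if a root agent has $d\le y$, the ports below her have $d\le y+2\kappa$.

A unit is *high* if its root is high. It is *$y$-low* if both root agents have $h\le y$. Write $U\to_mU'$ when $m$ of ports 1–3 of $U$ feed the root of $U'$. Lemma 12 gives two rules.

- A unit fed by $m$ ports in total, all belonging to high units, is $0.03m$-low.
- Suppose agent $a$ of $U$ has $h\le y$ and $U\to_mU'$. Then $U'$ is high if $m=2$ and $y\le0.4$, or if $m=3$ and $y\le0.6$.

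**Gates.** Each node is a unit. It has value $1$ if it is high, $0$ if it is $0.4$-low, and $\bot$ otherwise. By (b), this is well defined. For NOT and NAND, join each input to the output by $\to_2$. The two rules show that these gates are satisfied.

For PURIFY with input $u$ and outputs $o_1,o_2$, add units $X,Y,Z$. Connect $u\to_2X\to_3o_1$, let port 4 of $X$ feed the root of $Y$, and connect $Y\to_3Z\to_2o_2$.

- If $u=0$, then $X$ is high. So $o_1=0$ and $Y$ is $0.03$-low. Then $Z$ is high and $o_2=0$.
- If $u=1$, then $X$ is $0.06$-low, so $o_1=1$. Port 4 of $X$ has $h\le0.08$, so the root agents of $Y$ have $d\le0.10$ and its ports have $d\le0.12$. Then $Z$ is $0.36$-low and $o_2=1$.
- For any input, if agent $a$ of $X$ has $h\le1/2$, then $o_1=1$. Otherwise her twin has $d\le1/2$, so port 4 of $X$ has $d\le0.52$. Then $Y$ is $0.52$-low, $Z$ is high, and $o_2=0$.

All gates are satisfied. ∎

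## 5 Polynomial-Time Algorithms

### 5.1 A Convex Program for All Coalitions

The program maximizes total participation, while requiring an agent who participates to extent $\lambda_i$ to receive at least $\varphi(\lambda_i)$, where
$$\varphi(t)=(e^t-1)/e.$$
This function is convex and satisfies $\varphi'=\varphi+1/e$ and $\varphi'(1)=1$. Its derivative is $1$-Lipschitz on $[0,1]$. We impose the requirement through a penalty.

*Proof of Theorem 2.* Assume $\delta<1$, and put $\gamma=\delta/2$ and $\nu=\gamma/(2n)$. For $z=(\lambda,x)\in\mathcal K$ with $\lambda\le\mathbf 1$, define
$$\psi_i(z)=P_i(z)-\varphi(\lambda_i),\qquad G(z)=\nu\sum_i\lambda_i+\sum_i\min(\psi_i(z),0).$$
The function $G$ is concave and Lipschitz. Use the ellipsoid method to find a feasible $z$ with $G(z)>\max G-\nu\gamma$, and output its exchange $x$.

Since $G(0)=0$, every $\psi_i(z)\ge-\nu n-\nu\gamma\ge-\gamma$. By Lemma 5, $u_i(x)\ge\varphi(\lambda_i)-\gamma$.

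Suppose a deviation $(S,y)$ does $(1/e+\delta)$-block $x$. Then every $i\in S$ satisfies
$$\varphi'(1)=1\ge u_i(y)>\varphi(\lambda_i)+1/e+\gamma=\varphi'(\lambda_i)+\gamma.$$
By the Lipschitz bound on $\varphi'$, we get $\lambda_i+\gamma<1$ and $u_i(y)>\varphi'(\lambda_i+\gamma)$. So $z'=z+\gamma(\mathbf 1_S,y)$ is feasible. For $i\in S$, superadditivity of $P_i$ and convexity of $\varphi$ give
$$\psi_i(z')\ge\psi_i(z)+\gamma u_i(y)-\gamma\varphi'(\lambda_i+\gamma)\ge\psi_i(z).$$
For $i\notin S$, the value $\psi_i$ is unchanged. Thus $G(z')\ge G(z)+\nu\gamma>\max G$, a contradiction. ∎

### 5.2 Stability against Pairs

Consider a multigraph in which each vertex strictly ranks its incident edges. A *stable half-matching* assigns weights $w(f)\in\{0,\frac12,1\}$ to the edges, with total at most $1$ at each vertex. In addition, each edge $f$ has an endpoint at which the edges ranked at least as high as $f$ have total weight $1$. One always exists and can be found in polynomial time ([18], with parallel edges handled as in [19]; see also [20]).

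*Proof of the second part of Theorem 3.* Put $\gamma=\varepsilon/2$. For each pair $\{i,j\}$ and all multiples $t_i,t_j\in[0,1]$ of $\gamma$, maximize $\min(u_i(y)-t_i,\ u_j(y)-t_j)$ over exchanges of the pair, to within $\gamma$. If the value found is at least $-\gamma$, create an edge $f$ with labels $t_i^f=t_i$ and $t_j^f=t_j$, and store the exchange $y^f$. Each agent ranks her edges by her labels, breaking ties arbitrarily.

Compute a stable half-matching $w$, and output $x=\sum_fw(f)y^f$. The weights at each agent sum to at most $1$, so concavity gives
$$u_i(x)\ge\sum_{f\ni i}w(f)\,t_i^f-\gamma\ge-\gamma.$$
So no single agent $\varepsilon$-blocks.

Suppose a pair $\varepsilon$-blocks with $y$. Both its utilities lie in $(0,1]$, and rounding them down gives the labels of some edge $f$. At one endpoint $i$, stability gives $u_i(x)\ge t_i^f-\gamma>u_i(y)-\varepsilon$, a contradiction. ∎

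## 6 Discussion and Conclusion

We have classified exact core computation for polyhedral instances, found the smallest coalition size at which constant-error approximation is hard, and determined the optimal error without concavity.

For concave instances, we locate the approximation threshold only within a factor of three. We do not know whether $1/e$ is optimal. The loss in our reduction comes from the PURIFY gate. The NOT and NAND gates need only $\beta>\varepsilon$, while PURIFY needs $\beta>\varepsilon+2\alpha/3$. A gadget replacing $2/3$ by a constant $\zeta$ would give hardness below $(1-\zeta)/e$ by the same recursion.

The reduction of Section 4.2 also uses large coalitions, and its polynomial degree grows as $\varepsilon$ approaches $1/(3e)$. The threshold for bounded coalitions may be smaller. The case of linear costs with statistical payoffs, raised in [1], remains open below $1/e$.
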